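\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}
\title{Universality Classes of Weakly Confined Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a weakly confined random
matrix ensemble to have a regular bulk limit. It applies to every Dyson index
$\beta>0$ and to arbitrary weights on the line or the half line. The limits
correspond one to one to measures periodic in $\ln|x|$, so the $[\ln x]^2$
growth of the potential does not by itself fix the statistics. The class of the
log-normal weight is characterized by the Mellin transform of the weight. For
even weights in this class we obtain the exact correlation functions for
orthogonal and symplectic symmetry, at any strength of the confinement. We
discuss the consequences for long range statistics.
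\end{abstract}

The eigenvalues of a large invariant random matrix obey the local statistics of
Wigner and Dyson when the confining potential is strong and smooth enough
\cite{Mehta}. This fails for potentials that grow only as $[\ln x]^2$. The
standard example is the unitary $q$-Hermite ensemble \cite{MCIN}. For moderate
$b=\ln(1/q)$ its two-level kernel is close to
\begin{equation}\label{sinh}
K(u,v)=\frac{b}{2\pi}\,\frac{\sin\pi(u-v)}{\sinh(b(u-v)/2)} .
\end{equation}
Blecken, Chen and Muttalib \cite{BCM} argued that the $q$-Laguerre ensemble on
the half line has the same kernel. They proposed that the bulk statistics depend
only on the $[\ln x]^2$ growth of the potential, and derived from (\ref{sinh}) a
number variance and a $\Delta_3$ statistic that pass from the Wigner to the
Poisson form. The kernel has since been widely used to model level statistics at
the Anderson transition \cite{KM,Nish}.

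More is now known for particular weights. Forrester \cite{For} and Takahashi and
Katori \cite{TK} expressed the bulk limit of the unitary log-normal ensemble in
theta functions. Levels of opposite sign are correlated \cite{CK}, the levels
crystallize as $q\to0$ \cite{BBP}, and weights with equal moments can have
different level densities \cite{Tierz}. For general potentials the evidence for
universality is heuristic or numerical \cite{Nish,CM}. For orthogonal and
symplectic symmetry, Nishigaki \cite{Nish} used (\ref{sinh}) in the formulas of
the Gaussian ensembles, assuming an interchange of limits. We know of no
published criterion for two such weights to share a bulk limit, and of no exact
bulk kernel for these two symmetries.

In this paper we first classify the regular bulk limits and find the complete
domain of attraction of each, for every Dyson index and with no smoothness
assumption on the weight. This decides the question raised in \cite{BCM}: the
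proposal is false as it stands, and Theorem 1 is its correct form. We then solve
the even log-normal class exactly for orthogonal and symplectic symmetry.
Finally we return to the number variance and the $\Delta_3$ statistic.

Let $\beta>0$ be the Dyson index; the parameter called $\beta$ in \cite{BCM} is
our $b$. Let $\mu$ be a positive measure on $\R^*=\R\setminus\{0\}$ with
infinite support and finite moments $m_j=\int|x|^{\beta j}d\mu$, $j\ge0$. The
$N$ levels have joint law proportional to
$\prod_{i<l}|x_i-x_l|^\beta\prod_i\mu(dx_i)$. We label them
$x_0\prec\dots\prec x_{N-1}$ by increasing modulus, the negative one first in a
tie. Their law is then proportional to
\begin{equation}\label{ord}
\prod_i|x_i|^{\beta i}\mu(dx_i)\prod_{i<l}F(x_i,x_l),\qquad
F(x,y)=|1-x/y|^\beta\,\mathbf 1\{x\prec y\}.
\end{equation}
Neglecting the ratios $x_i/x_l$ gives the crystal of \cite{BBP,Nish}; we keep
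them. Put
\[
r_j=(m_{j+1}/m_j)^{1/\beta},\qquad
\mu_j=\text{the law of $x/r_j$ under }|x|^{\beta j}\mu(dx)/m_j .
\]
By the bulk we mean that $j$ and $N-j$ tend to infinity in any manner. The
ensemble has a \emph{regular bulk limit} if, for some scales $\rho_j>0$, the
following hold.
\begin{enumerate}
\item[(i)] The levels $z_k=x_{j+k}/\rho_j$, $k\in\mathbb Z$, converge jointly in
law in $\R^*$ in the bulk, and $\langle\,|\ln|z_0||\,\rangle$ stays bounded.
\item[(ii)] In the limit $|z_0|$ has no atoms, and $(|z_{-1}|,|z_0|,|z_1|)$
charges every nonempty open set of increasing positive triples.
\end{enumerate}
Condition (ii) excludes degenerate limits, such as spectra confined to a
lattice.

\medskip\noindent
\textbf{Theorem 1.} \emph{The ensemble has a regular bulk limit if and only if}

\smallskip\noindent
(A) \emph{$r_{j+1}/r_j\to e^h$ for some $0<h<\infty$, and $\mu_j$ converges
weakly to a probability measure $\gamma$ on $\R^*$ under which $\ln|z|$ has full
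support and no atoms.}

\smallskip\noindent
\emph{One may then take $\rho_j=r_j$. The limit $\PP_\gamma$ depends on $\mu$
only through $\gamma$, it determines $\gamma$, and all correlation measures
converge to those of $\PP_\gamma$. Subject to the condition on $\ln|z|$, the
probability measures that occur are exactly}
\begin{equation}\label{gam}
\gamma(dz)=\exp\Big[-\frac{\beta}{2h}\Big(\ln|z|+\frac h2\Big)^2\Big]\sigma(dz),
\qquad \sigma\text{ \emph{invariant under} }z\to e^hz .
\end{equation}

The measures (\ref{gam}) are classical solutions of the log-normal moment
problem \cite{Chr}, and limits of exponentially tilted measures are studied in
\cite{BKR}. The proof treats (\ref{ord}) as a chain of particles tied to lattice
sites, as in one-dimensional jellium \cite{jell}. We show that each level stays
near its site, that the infinite chain has exactly one state, and that the
weight can be recovered from the levels. Below $c$ and $C$ are positive
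constants, independent of $j$ and $N$, which may change from line to line.

Assume (A). Write $u=\ln|x|$ and $a_j=\ln r_j$, and let $\lambda_j$ be the law
of $u$ under $|x|^{\beta j}\mu/m_j$. Then
\begin{equation}\label{tilt}
\frac{d\lambda_{j+1}}{d\lambda_j}=e^{\beta(u-a_j)},\qquad
\int|z|^{\beta n}d\mu_j=\frac{m_{j+n}}{m_jr_j^{\beta n}}\to
e^{\beta hn(n-1)/2}\quad(n\in\mathbb Z).
\end{equation}
Thus each power of $|z|$ is uniformly integrable for large $j$. The measure
$|z|^\beta\mu_j$ is the image of $\mu_{j+1}$ under $z\to(r_{j+1}/r_j)z$. Hence
$|z|^\beta\gamma$ is the image of $\gamma$ under $z\to e^hz$, which is
equivalent to (\ref{gam}). Every such $\gamma$ occurs, because $\mu=\gamma$
gives $r_j=e^{jh}$ and $\mu_j=\gamma$.

The main estimate is that for every $\kappa>0$ there are $j_0$ and $C$ with
\begin{equation}\label{rig}
\big\langle e^{\kappa|u_j-a_j|}\big\rangle\le C\qquad\text{for all }N>j\ge j_0,
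\end{equation}
where $u_j=\ln|x_j|$. Set $M=12/h$ and $\delta=1/(8M)$. We first show that for
large $j$
\begin{equation}\label{mass}
\lambda_j([s-\delta,s+\delta])\ge c\,e^{-3\beta(s-a_j)^2/h}
\qquad\text{whenever } s\ge a_j-j/M .
\end{equation}
For large $j$ we have $h/2\le a_{l+1}-a_l\le2h$ for all $l\ge j/2$. So
$a_i\le s<a_{i+1}$ for some $i\ge j/2$, and $|i-j|\le2d/h+1$ with $d=|s-a_j|$.
Weak convergence and full support give $\lambda_i([s-\delta,s+\delta])\ge c$. On
this interval (\ref{tilt}) gives
$d\lambda_j/d\lambda_i\ge\exp[-\beta(2d/h+1)(d+3h)]$, and (\ref{mass}) follows.

We prove (\ref{rig}) by removing one level and finding a better place for it.
Let $\omega$ be a set of $N-1$ levels with logarithmic moduli
$v_0\le\dots\le v_{N-2}$. Let $Q$ be the monic polynomial with these roots, and
let $n(x)$ count the roots that precede $x$. There is a measure $d\omega$,
independent of $l$ and $f$, such that
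\begin{equation}\label{ins}
\langle f(x_l)\rangle=\int d\omega\int_{n(x)=l}f(x)|Q(x)|^\beta\mu(dx).
\end{equation}
With $s=\ln|x|$ and $A=\prod_{i\ge j}e^{v_i}$ we have
\begin{gather}\label{Q}
|Q(x)|=A|x|^je^{T(s)}\prod_i\big|1\pm e^{-|s-v_i|}\big|,\\
T(s)=\sum_{i<j}(v_i-s)_++\sum_{i\ge j}(s-v_i)_+ ,\nonumber
\end{gather}
where the signs depend on those of $x$ and of the roots. The function $T$ is
nonnegative and vanishes where $n(x)=j$. Away from the $v_i$ its slope is
$n(x)-j$. Also, for $t>0$,
\begin{equation}\label{sec}
T(s+t)+T(s-t)-2T(s)=\sum_i(t-|v_i-s|)_+ .
\end{equation}

Let $s^*$ maximize $T(s)-\frac M2(s-a_j)^2$, and call the maximum $\Theta\ge0$.
At $s=s^*$ the left side of (\ref{sec}) is at most $Mt^2$. Small $t$ shows that
no $v_i$ equals $s^*$. If the $n$th nearest $v_i$ is at distance $d$, then
$t=2d$ gives $d\ge n/(4M)$. So $T$ is linear on $|s-s^*|\le\delta$, with an
integer slope $k=M(s^*-a_j)\ge-j$. On this interval $n(x)=j+k$, the product in
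(\ref{Q}) is at least $\prod_{n\ge1}(1-e^{-n\delta})>0$, and
$T\ge\Theta+k^2/(2M)-\delta|k|$. The exponent in (\ref{mass}) at $s^*$ is
$-\beta k^2/(4M)$. Therefore
\begin{equation}\label{low}
\int_{n(x)=j+k}|Q|^\beta d\mu\ge c\,A^\beta m_j\,e^{\beta\Theta+|k|}.
\end{equation}

Now let $n(x)=j$ and $y=s-a_j$. Let $\mathcal N(t)$ count the $v_i$ within
distance $t$ of $s$. Since $T(s)=0$, Eq.~(\ref{sec}) and the definition of
$\Theta$ give
\[
t\,\mathcal N(t)\le T(s+2t)+T(s-2t)\le2\Theta+M(y^2+4t^2).
\]
Using this for $t\ge1+|y|+\sqrt\Theta$, and monotonicity for smaller $t$, we
find $\mathcal N(t)\le C(t+1+|y|+\sqrt\Theta)$. Hence
\[
\sum_ie^{-|s-v_i|}=\int_0^\infty e^{-t}\mathcal N(t)\,dt\le C(1+|y|)+\Theta .
\]
The product in (\ref{Q}) is at most the exponential of this sum. By
(\ref{tilt}) and (\ref{low}),
\[
\int_{n(x)=j}e^{\kappa|y|}|Q|^\beta d\mu\le CA^\beta m_je^{\beta\Theta}
\le C\sum_{k}e^{-|k|}\int_{n(x)=j+k}|Q|^\beta d\mu ,
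\]
with constants independent of $\omega$. Integrate over $\omega$. By (\ref{ins})
each integral on the right contributes at most one, which proves (\ref{rig}).

Next we control the distant levels, under weaker hypotheses that will also serve
for the converse. Suppose only that $\alpha_j=\ln\rho_j$ satisfies
$\alpha_{j+1}-\alpha_j\ge h/2$ for $j\ge L$, and that
$\langle|u_j-\alpha_j|\rangle\le C$ for $L\le j\le N-L$. Put
\[
\Sigma_K=\sum_{k>K}\big(|z_{-k}|+|z_k|^{-1}\big),
\]
omitting absent levels. If $L\le j\pm k\le N-L$, Markov's inequality bounds the
probability of $\pm\ln|z_{\pm k}|<kh/4$ by $C/k$. Apply this for
$k=2^m\ge K=2^{m_0}$ and use the ordering in between. In the bulk, outside an
event of probability $O(1/K)$,
\begin{equation}\label{far}
\Sigma_K\le2\sum_{m\ge m_0}(2^m+L)\,e^{-2^mh/4}.
\end{equation}
So if the $z_k$ converge jointly in law, the sequences $(z_k)_{k<0}$ and
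$(1/z_k)_{k>0}$ converge in law in $\ell^1$. The products of the factors $F$
over distant levels are continuous in this topology.

Return to (A), with $\rho_j=r_j$. By (\ref{rig}) every bulk sequence has a
subsequence along which the $z_k$ converge in law, and the limit satisfies
\begin{equation}\label{temp}
\sup_k\langle y_k^2\rangle<\infty,\qquad y_k=\ln|z_k|-kh .
\end{equation}
By (\ref{ord}), the law of the levels with $|k|\le n$, given all the others, is
proportional to
\begin{equation}\label{dlr}
\prod_{|k|\le n}|z_k|^{\beta k}\mu_j(dz_k)
\prod_{k<l,\ \min(|k|,|l|)\le n}F(z_k,z_l).
\end{equation}
When the outer levels converge in the above topology, the integrand stays
bounded and supported in a fixed compact set. It is discontinuous only where two
moduli coincide, which is a null set for $\gamma$. The limiting normalization is
positive if $|z_{-n-1}|<|z_{n+1}|$. On that event the limit therefore has the
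conditional law (\ref{dlr}) with $\gamma$ in place of $\mu_j$. By (\ref{temp})
the probability of the event tends to one as $n\to\infty$. Since $\ln|z|$ has no
atoms under $\gamma$, the limiting moduli are almost surely distinct, and the
event is almost sure for every $n$.

Call a law with these conditional laws and with (\ref{temp}) a $\gamma$-state.
Taking $n$ large in (\ref{dlr}) shows that a $\gamma$-state satisfies (ii). To
see that there is only one, we adapt the argument of bounded boundary energy
\cite{BLP}.

Let $\PP$ and $\PP'$ be $\gamma$-states. Split the labels into an inner part
$|k|\le n$, a buffer $n<|k|\le n+L$ and an outer part. Let $G$ be the event that
\[
|y_k|\le R+\tfrac h2\,\big||k|-n\big|\quad\text{for all $k$ outside the buffer.}
\]
By (\ref{temp}) and Chebyshev's inequality we can fix $R$ so that
$\PP(G),\PP'(G)\ge\frac12$ for all $n$ and $L$. Then fix $L\ge(4R+6)/h$. Let
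$\Psi$ be the product of all factors $F$ that involve a buffer level or join an
inner to an outer level, integrated over the buffer. Here level $k$ is
integrated against the normalized measure $|z|^{\beta k}\gamma$, which is
$\gamma$ dilated by $e^{kh}$.

On $G$ we have $c\le\Psi\le C$, uniformly in $n$. Indeed, at the right-hand
buffer the fixed levels satisfy
\[
\ln|z_k|-nh\le R-\tfrac h2(n-k)\ \ (k\le n),\qquad
\ln|z_k|-nh\ge\tfrac h2(k-n)-R\ \ (k>n+L).
\]
The ordering keeps the buffer levels at bounded distance from $nh$ in the
variable $\ln|z|$. The same holds at the left-hand buffer. The sum of
$|z_k/z_l|$ over the pairs $k<l$ in $\Psi$ is thus bounded, which gives the
upper bound. For the lower bound, no fixed level has $\ln|z|$ in
$(nh+R,nh+R+3)$. Restrict the $L$ buffer levels to fixed, separated subintervals
of its middle third, and do the same on the left. This has positive measure
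independent of $n$, and keeps every $|z_k/z_l|$ away from one.

Let $E$ be an event depending on the inner levels. Given the outer levels, the
inner ones have a law proportional to $\Psi$ times a measure that is the same
for $\PP$ and $\PP'$ and does not involve the outer levels. Hence
$\PP'(E|G)\ge(c/C)^2\,\PP(E|G)$, and
\[
\PP'(E)\ge\tfrac12(c/C)^2\big(\PP(E)-\tfrac12\big).
\]
As $n$ is arbitrary, this extends to all events. So two $\gamma$-states are
never mutually singular. Suppose that $\PP\ne\PP'$. They have the same
conditional laws, so their densities relative to $\PP+\PP'$ depend only on the
levels outside any given block. The normalized positive and negative parts of
$\PP-\PP'$ then also have these conditional laws, and they inherit
(\ref{temp}). They are mutually singular $\gamma$-states, a contradiction.

The levels therefore converge in the bulk to the unique $\gamma$-state
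$\PP_\gamma$. By (\ref{rig}) and the ordering, the number of $z_k$ in a compact
subset of $\R^*$ has uniformly exponential tails. So the correlation measures
converge too.

Conversely, suppose that there is a regular bulk limit, and take $N=2j$. Both
$u_{j+1}-\alpha_j$ and $u_{j+1}-\alpha_{j+1}$ converge in law. Hence
$\alpha_{j+1}-\alpha_j$ has a finite limit $h$. It equals the limiting mean of
$\ln|z_1/z_0|$, so it is positive, and (\ref{far}) applies. Define $\tilde\mu_j$
like $\mu_j$, with $\rho_j$ in place of $r_j$. Given the other levels, $z_0$ has
law $W\tilde\mu_j/Z$, where
$W=\prod_{k<0}F(z_k,z_0)\prod_{k>0}F(z_0,z_k)$ and $Z$ normalizes.

Fix $R$ and $D$. Let $H$ be a continuous function of the other levels with
values in $[0,1]$. We take $H=1$ when $|z_{-1}|,|z_1|^{-1}\le e^{-R-2}$ and
$\Sigma_0\le D$, and $H=0$ unless $|z_{-1}|,|z_1|^{-1}\le e^{-R-1}$ and
$\Sigma_0\le D+1$. For continuous $f$ supported in $|\ln|z||\le R$,
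\begin{equation}\label{rec}
\langle Hf(z_0)/W\rangle=\langle H/Z\rangle\int f\,d\tilde\mu_j .
\end{equation}
The function averaged on the left is bounded and continuous, so its average
converges. By (ii) the limit is positive if $f\ge0$ is a nonzero function of
$|z|$ and $D$ is large. Fix one such function $f_0$ and take ratios in
(\ref{rec}). Then $\tilde\mu_j/\int f_0\,d\tilde\mu_j$ converges against every
continuous function of compact support in $\R^*$. Under the limiting measure
$\ln|z|$ has full support. It has no atoms, because locally that measure is
bounded by a multiple of the law of $z_0$. Equation (\ref{rec}) also shows that
$\PP_\gamma$ determines $\gamma$.

It remains to exclude an escape of mass. Let $I_i=[\alpha_i,\alpha_{i+1})$. By
the convergence just proved, $\lambda_i(I_i)$, $\lambda_i(I_{i+1})$ and
$\lambda_i(I_{i+2})$ are positive and have bounded ratios for $i\ge i_0$, say.
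Since $d\lambda_j/d\lambda_i\propto e^{\beta(j-i)u}$ and $I_{i+1}$ has length at
least $h/2$,
\[
\frac{\lambda_j(I_{i+2})}{\lambda_j(I_i)}\le Ce^{-\beta h(i-j)/2}\ \ (i\ge j),
\qquad
\frac{\lambda_j(I_i)}{\lambda_j(I_{i+2})}\le Ce^{-\beta h(j-i)/2}\ \
(i_0\le i\le j).
\]
Iteration gives $\lambda_j(I_{j+k})\le Ce^{-ck^2}\lambda_j(I_j)$ for
$j+k\ge i_0$. For the remaining region, if $\beta j+t\ge0$,
\[
\int_{u<\alpha_{i_0}}e^{tu}d\lambda_j\le
\frac1{\lambda_0(I_{i_0})}\int_{I_{i_0}}e^{tu}d\lambda_j .
\]
So $\tilde\mu_j$ converges weakly, together with the integral of every real
power of $|z|$. In particular $(r_j/\rho_j)^\beta=\int|z|^\beta d\tilde\mu_j$
has a finite positive limit. This gives (A) and completes the proof of
Theorem 1.

\medskip
The simplest classes are the log-normal ones. Under $\gamma_{h,p}$ let $\ln|z|$
be Gaussian with mean $-h/2$ and variance $h/\beta$, and let $z$ be positive
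with probability $p$, independently of $|z|$. Let
$\mathcal M(t)=\int|x|^td\mu$, and let $\mathcal M_+(t)$ be the part from $x>0$.

\medskip\noindent
\textbf{Corollary.} \emph{The ensemble has the regular bulk limit
$\PP_{\gamma_{h,p}}$ if and only if}
\begin{equation}\label{mel}
\frac{d^2}{dt^2}\ln\mathcal M(t)\to\frac h\beta,\qquad
\frac{\mathcal M_+(t)}{\mathcal M(t)}\to p\qquad(t\to\infty).
\end{equation}

Indeed, $\int|z|^td\mu_j=\mathcal M(\beta j+t)/(m_jr_j^t)$. If (\ref{mel})
holds, Taylor's formula shows that this tends to $e^{ht(t-\beta)/(2\beta)}$ for
every real $t$, and that the part from $z>0$ tends to $p$ times as much. These
are the transforms of $\gamma_{h,p}$, and $t=2\beta$ gives
$r_{j+1}/r_j\to e^h$, so (A) holds. Conversely, (A) and (\ref{tilt}) give the
same limits locally uniformly in complex $t$. They may be differentiated, and
(\ref{mel}) follows.

For $\beta=2$ and $p=1$, condition (\ref{mel}) describes the whole domain of
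attraction of the theta function process of \cite{For,TK}. By Laplace's method
it holds for $e^{-V(x)}dx$ on the half line if $d^2V(e^u)/du^2\to\beta/h$. It
then holds also for the discrete weight $\sum_{n\ge1}e^{-V(n)}\delta_n$.

On the other hand, an arbitrarily small bounded change of the potential can
alter the limit or destroy it. Take
\[
V(x)=\frac{\beta}{2h}[\ln x]^2+\epsilon\cos(\nu\ln x),\qquad
\epsilon\ne0,\ \nu>0 .
\]
In the variable $v=\ln x-jh$ the density of $\lambda_j$ is proportional to
$\exp[v-\beta v^2/(2h)-\epsilon\cos\nu(v+jh)]$. If $\nu h$ is a multiple of
$2\pi$, each $\epsilon$ gives a different class. Otherwise there is no regular
bulk limit.

The $q$-Laguerre weight $\prod_{n\ge0}[1+(1-q)q^nx]^{-1}$ is modulated in the
same way. By Jacobi's triple product it is asymptotically proportional to
\[
e^{-v^2/2b}\Big/\sum_{n\in\mathbb Z}e^{-(v-nb)^2/2b},\qquad
v=\ln[(1-q)x]+b/2 .
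\]
For $\beta=2$ it satisfies (A) with $h=2b$, and $\sigma$ has a nonconstant
density in $\ln z$. Its class is thus neither log-normal nor that of any even
weight, such as the $q$-Hermite weight.

We now solve the class $\gamma_{h,1/2}$, which contains every even weight
satisfying (\ref{mel}). We describe the positive levels in the variable
$\xi=(\ln z+h/2)/(2h)$, in which their mean density is one. Put $\tau=2h$. Let
$\hat g(k)=e^{-k^2/4\tau}$ for $\beta=1,2$ and $\hat g(k)=e^{-k^2/8\tau}$ for
$\beta=4$. With all sums over $\mathbb Z$, define
\begin{gather*}
D_1(k)=\sum_n(-1)^n\frac{\hat g(k+2\pi n)^2}{k+2\pi n},\qquad
D_2(k)=\sum_n\hat g(k+2\pi n)^2,\\
D_4(k)=\sum_n(-1)^n(k+4\pi n)\,\hat g(k+4\pi n)^2,\\
E_m(k)=\hat g(k)\,\hat g(k+4\pi m)\,e^{ik(\xi-\eta)-4\pi im\eta}.
\end{gather*}

\noindent
\textbf{Theorem 2.} \emph{For any $\tau>0$ and sufficiently small
$\epsilon>0$, let}
\begin{align}
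S_1(\xi,\eta)&=\sum_m\int_\R\frac{dk}{2\pi}\,
\frac{E_m(k)}{(k+4\pi m)D_1(k)},\label{S1}\\
S_2(\xi,\eta)&=\sum_m\int_\R\frac{dk}{2\pi}\,\frac{E_m(k)}{D_2(k)},\label{S2}\\
S_4(\xi,\eta)&=\frac14\sum_\pm\sum_m(\pm i)^m
\int_{\R\pm i\epsilon}\frac{dk}{2\pi}\,\frac{kE_m(k)}{D_4(k)}.\label{S4}
\end{align}
\emph{The $n$-level correlation function of the positive levels under
$\PP_{\gamma_{h,1/2}}$ is $\det[S_2(\xi_i,\xi_l)]$ for $\beta=2$. For
$\beta=1,4$ it is the quaternion determinant, that is, the nonnegative square
root of the $2n\times2n$ determinant, formed from the blocks}
\begin{equation}\label{blk}
\begin{pmatrix}
S_\beta(\xi,\eta)&-\partial_\eta S_\beta(\xi,\eta)\\[3pt]
\int_\eta^\xi S_\beta(t,\eta)\,dt-\frac12\delta_{\beta1}\,{\rm sgn}(\xi-\eta)
&S_\beta(\eta,\xi)
\end{pmatrix},\qquad(\xi,\eta)=(\xi_i,\xi_l).
\end{equation}

The unitary case is essentially contained in \cite{MCIN,BBP} and is included for
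comparison. By Theorem 1 it suffices to take
$\mu=\gamma_{h,1/2}=w(x)dx$, with $N$ and $j$ even. We use the finite $N$
formulas of Tracy and Widom \cite{TW}. The correlation functions have the stated
form, with
\[
S(x,y)=\ell\sum_{i,l}\phi_i(x)(B^{-1})_{il}\,\chi_l(y),\qquad
B_{li}=\int\chi_l\phi_i\,dx ,
\]
where
\[
\begin{array}{llll}
\beta=1:&\phi_i=x^iw,\quad\chi_i=\frac12\int{\rm sgn}(x-y)\phi_i(y)dy,
&0\le i<N,&\ell=1;\\[3pt]
\beta=2:&\phi_i=\chi_i=x^i\sqrt w,&0\le i<N,&\ell=1;\\[3pt]
\beta=4:&\chi_i=x^i\sqrt w,\quad\phi_i=\chi_i',&0\le i<2N,&\ell=\frac12 .
\end{array}
\]
Since $w$ is even, $B_{li}$ vanishes unless $\chi_l\phi_i$ is even, and then it
is twice the integral over $x>0$. So $B$ splits into two blocks, and on the
positive axis $S=\frac\ell2(\Pi_++\Pi_-)$, where $\Pi_\pm$ are the corresponding
sums formed with half line integrals.

Pass to the variable $\xi$ and complete the squares. Up to constant factors,
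which cancel in $\Pi_\pm$, the functions in each block are the translates by
$\ell\mathbb Z$ of a single pair $\phi,\chi$. Let $g=e^{-\tau\xi^2}$ for
$\beta=1,2$ and $g=e^{-2\tau\xi^2}$ for $\beta=4$, so that its Fourier transform
is proportional to $\hat g$. The pairs are
\[
\begin{array}{llll}
&\phi(\xi)&\chi(\xi)&\mathcal D(k)\propto\\[3pt]
\beta=1,\ \Pi_+:&g(\xi-\frac12)&\int_{-\infty}^{\xi}g&e^{-ik/2}D_1(k)\\[3pt]
\beta=1,\ \Pi_-:&g(\xi)&\int_{\xi-1/2}^{\infty}g&e^{ik/2}D_1(k)\\[3pt]
\beta=2,\ \Pi_+:&g(\xi)&g(\xi)&D_2(k)\\[3pt]
\beta=2,\ \Pi_-:&g(\xi-\frac12)&g(\xi-\frac12)&D_2(k)\\[3pt]
\beta=4,\ \Pi_\pm:&g'(\xi\pm\frac18)&g(\xi\mp\frac18)&e^{\pm ik/4}D_4(k).
\end{array}
\]
Each block is thus a Toeplitz matrix, with entries
$B_n=\int\chi(\xi-n\ell)\phi(\xi)d\xi$. For $\Pi_\pm$ we work on the line
${\rm Im}\,k=\pm\epsilon$, where $\hat\phi=\int\phi\,e^{-ik\xi}d\xi$ and
$\check\chi=\int\chi\,e^{ik\xi}d\xi$ converge. With $k_m=k+2\pi m/\ell$, Poisson
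summation gives the symbol listed in the last column,
\[
\mathcal D(k)=\ell\sum_nB_ne^{-ikn\ell}=\sum_m\hat\phi(k_m)\check\chi(k_m).
\]

On its line each symbol has no zeros and has winding number zero. For $\beta=2$
this follows from $D_2>0$ on the real axis. For $\beta=1$ put
$\psi(t)=\hat g(t)^2/t$. For $0<k<2\pi$,
\begin{equation}\label{alt}
D_1(k)=\sum_{n\ge0}(-1)^n\big[\psi(2\pi n+k)+\psi(2\pi n+2\pi-k)\big]>0,
\end{equation}
because $\psi$ decreases. Hence the entire periodic function
$C_1=D_1\sin(k/2)$, which equals $\frac12$ at $k=0$, is positive on the real
axis. For $\beta=4$, Poisson summation shows that $D_4(k)$ is a positive
multiple of $-\vartheta_2'(k/4)$, where
\[
\vartheta_2(t)\propto\cos t\prod_{n\ge1}
\big[(1-e^{-n\tau/2})^2+4e^{-n\tau/2}\cos^2t\big].
\]
This is an odd power series in $\cos t$ with positive coefficients. So
$C_4=D_4/\sin(k/4)$ is entire, periodic and positive on the real axis. Up to
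constants the symbols are $C_1/(1-e^{\pm ik})$ and $C_4\,(1-e^{\pm ik/2})$. The
exponentials have modulus less than one on ${\rm Im}\,k=\pm\epsilon$, which
proves the claim for small $\epsilon$.

We can now use the finite section theorem \cite{GF}: if a symbol has an
absolutely convergent Fourier series, no zeros and winding number zero, then its
large Toeplitz matrices have uniformly bounded inverses. Far from both ends, the
entries of the inverse then tend to the Fourier coefficients of the reciprocal
symbol. This is because a truncated column of those coefficients solves the
finite system with an error tending to zero.

Apply this to the entries $B_ne^{\pm\epsilon\ell n}$. The sequences
$\phi(\xi-n\ell)e^{\mp\epsilon\ell n}$ and
$\chi(\eta-n\ell)e^{\pm\epsilon\ell n}$ are absolutely summable, as are their
derivatives, locally uniformly in $\xi$ and $\eta$. By dominated convergence
$\Pi_\pm$ and its derivatives converge locally uniformly in the bulk. One more
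Poisson summation gives the limit as
\[
\Pi_\pm(\xi,\eta)=\sum_m\int_{\R\pm i\epsilon}\frac{dk}{2\pi}\,
\frac{\hat\phi(k)\check\chi(k_m)}{\mathcal D(k)}\,e^{ik\xi-ik_m\eta}.
\]
For $\beta=4$ the fraction is $(\pm i)^mk\hat g(k)\hat g(k_m)/D_4(k)$, which
gives (\ref{S4}). For $\beta=2$ it is $(\pm1)^m\hat g(k)\hat g(k_m)/D_2(k)$, and
for $\beta=1$ it is $(\pm1)^m\hat g(k)\hat g(k_m)/(k_mD_1(k))$. The last two are
analytic near the real axis, so their contours may be moved there. The odd $m$
then cancel in $\Pi_++\Pi_-$, leaving (\ref{S1}) and (\ref{S2}). This proves
Theorem 2.

\medskip
The number variance, the $\Delta_3$ statistic and the correlation hole of this
class are now given by quadratures of (\ref{S1})--(\ref{blk}) for all three
symmetries. To compare with (\ref{sinh}), consider the translation invariant
part of the kernel, which is the term $m=0$. For $\beta=1$, $0<k<2\pi$ and small
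$\tau$, Eq.~(\ref{alt}) gives its Fourier transform as
\begin{equation}\label{fermi}
\frac{\hat g(k)^2}{kD_1(k)}=
\Big[1+\frac{k}{2\pi-k}\,e^{2\pi(k-\pi)/\tau}\Big]^{-1}
\big(1+O(e^{-2\pi^2/\tau})\big).
\end{equation}
For $\beta=2$ the factor $k/(2\pi-k)$ is absent, and to the same accuracy one
obtains the transform of (\ref{sinh}) with $b=\tau$. For $\beta=1$ that factor
multiplies the slope at $k=\pi$ by $1+\tau/\pi^2$. Its logarithm is not linear
in $k$, so no choice of $b$ removes it. The orthogonal kernel therefore differs
from the one assumed in \cite{Nish} by powers of $\tau$, and not only by
exponentially small terms.

On the half line the long range statistics are different in kind. Let $J(s)$ be
the largest $k$ with $\ln|z_k|\le s$. By (\ref{rig}), $J(s)-s/h$ has exponential
tails under $\PP_\gamma$, uniformly in $s$. Hence
\begin{equation}\label{var}
\sup_s\big\langle(J(s)-s/h)^2\big\rangle<\infty .
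\end{equation}
If $\gamma$ lives on $z>0$, then $J$ is the staircase function of the spectrum.
The number variance and $\Delta_3$ are then bounded in the length of the
interval, for every $\beta$ and every such class. This includes the $q$-Laguerre
ensemble, for which \cite{BCM} predicted linear growth. The discrepancy can be
traced to Eq.~(3) of that paper. After the unfolding used there, that equation
is proportional to
\[
\frac{\sin\pi(u-v)}{\sinh(b(u-v)/2)}+\frac{\sin\pi(u+v)}{\cosh(b(u-v)/2)},
\]
and the second term is missing from (\ref{sinh}). On the whole line (\ref{var})
still holds for the moduli. Any unbounded growth of the number variance must
therefore come from the signs of the levels, in agreement with \cite{CK}.

We have not treated the limiting cases $h=0$ and $h=\infty$, limits supported on
a lattice, or the explicit orthogonal and symplectic kernels of classes other
than $\gamma_{h,1/2}$. The numerical spacing distributions discussed in
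\cite{BCM} have orthogonal symmetry, while the solvable model there was unitary.
Equation (\ref{S1}) allows such a comparison to be made in the correct symmetry
class, with $\tau$ as the only parameter.

\begin{thebibliography}{99}
\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed. (Elsevier, 2004).
\bibitem{MCIN} K. A. Muttalib, Y. Chen, M. E. H. Ismail and V. N. Nicopoulos,
Phys. Rev. Lett. {\bf 71}, 471 (1993).
\bibitem{BCM} C. Blecken, Y. Chen and K. A. Muttalib, \emph{Transitions in
spectral statistics}, J. Phys. A {\bf 27}, L563 (1994).
\bibitem{KM} V. E. Kravtsov and K. A. Muttalib, Phys. Rev. Lett. {\bf 79}, 1913
(1997).
\bibitem{Nish} S. M. Nishigaki, Phys. Rev. E {\bf 59}, 2853 (1999),
arXiv:cond-mat/9809147.
\bibitem{For} P. J. Forrester, J. Stat. Phys. {\bf 76}, 331 (1994); see also
arXiv:2011.11783.
\bibitem{TK} Y. Takahashi and M. Katori, J. Math. Phys. {\bf 55}, 093302 (2014),
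arXiv:1312.5848.
\bibitem{CK} C. M. Canali and V. E. Kravtsov, Phys. Rev. E {\bf 51}, R5185
(1995).
\bibitem{BBP} E. Bogomolny, O. Bohigas and M. P. Pato, Phys. Rev. E {\bf 55},
6707 (1997).
\bibitem{Tierz} M. Tierz, Mod. Phys. Lett. A {\bf 19}, 1365 (2004),
arXiv:hep-th/0212128.
\bibitem{CM} J. Choi and K. A. Muttalib, arXiv:1006.1141.
\bibitem{Chr} J. S. Christiansen, J. Math. Anal. Appl. {\bf 277}, 218 (2003).
\bibitem{BKR} A. A. Balkema, C. Kl\"uppelberg and S. I. Resnick, Bernoulli
{\bf 5}, 951 (1999).
\bibitem{jell} H. Kunz, Ann. Phys. {\bf 85}, 303 (1974); M. Aizenman, S. Jansen
and P. Jung, Ann. Henri Poincar\'e {\bf 11}, 1453 (2010).
\bibitem{BLP} J. Bricmont, J. L. Lebowitz and C. E. Pfister, J. Stat. Phys.
{\bf 21}, 573 (1979).
\bibitem{TW} C. A. Tracy and H. Widom, J. Stat. Phys. {\bf 92}, 809 (1998).
\bibitem{GF} I. C. Gohberg and I. A. Feldman, \emph{Convolution Equations and
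Projection Methods for their Solution} (American Mathematical Society, 1974).
\end{thebibliography}
\end{document}
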